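\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\crefname{claim}{Claim}{Claims}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\Uu}{\mathscr{U}}
\newcommand{\Tf}{\mathsf{T}}
\newcommand{\If}{\mathsf{I}}
\newcommand{\Minors}{\mathsf{Minors}}
\newcommand{\WReach}{\mathsf{WReach}}
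\newcommand{\wcol}{\mathsf{wcol}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\acl}{\mathsf{acl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Interpretations of any dimension among classes of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the non-transducibility theorems of Gajarsk\'y, G\l{}adkowski, Jedelsk\'y, Pilipczuk, and Toru\'nczyk to general first-order interpretations, whose vertices are tuples of any fixed length modulo a definable equivalence. We also make the parameters optimal. For every $t\geq 1$:
\begin{itemize}
\item graphs of treewidth at most $t$ are not interpretable in graphs with no topological minor $K_{t+1}$;
\item graphs of Hadwiger number at most $t+1$ are not interpretable in those of Hadwiger number at most $t$; and
\item graphs of treewidth at most $3$ are not interpretable in the graphs on any fixed surface.
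\end{itemize}
The main reason is a collapse theorem that assumes nothing about the source class: a class closed under attaching leaves is interpretable in a class $\Cc$ if and only if it is transducible from $\Cc$. We further show that weakly sparse transductions of an arbitrary class are shallow minors of congestion $n^{o(1)}$, after adding a universal vertex, and that this bound is optimal.
\end{abstract}

\section{Introduction}

\emph{Transductions} and \emph{interpretations} are two ways of encoding a graph $H$ in a graph $G$. In both, one colors the vertices of $G$ with boundedly many colors and then defines $H$ by fixed first-order formulas. In a transduction, the vertices of $H$ are vertices of $G$. In an interpretation, which is the classical notion of model theory~\cite{Hodges}, they are $d$-tuples of vertices of $G$ up to a definable equivalence; the number $d$ is the \emph{dimension}. Each notion gives a way of comparing graph classes (see \cref{sec:prelims} for the definitions).

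For transductions, several separations are known. Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez, and Siebertz~\cite{BNOS} showed that the pathwidth hierarchy is strict. Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ} and Gajarsk\'y, Pilipczuk, and Pokr\'yvka~\cite{GPP} showed that planar graphs do not transduce three-dimensional grids. Our starting point is the work of Gajarsk\'y, G\l{}adkowski, Jedelsk\'y, Pilipczuk, and Toru\'nczyk~\cite{GGJPT}. They proved that every weakly sparse transduction of a class $\Cc$ of bounded expansion consists of shallow minors, with bounded congestion, of graphs from $\Cc$ with a universal vertex added. By comparing the growth of weak coloring numbers, they deduced that treewidth $t+1$ is not transducible from treewidth $t$, Hadwiger number $t+2$ is not transducible from Hadwiger number $t$, and treewidth $4$ is not transducible from planar graphs.

Such statements leave open whether an encoding by tuples exists, and tuples do add power. Three-dimensional grids are interpretable in paths, using triples. The $1$-subdivisions of cliques are interpretable in edgeless graphs, using unordered pairs. The second example shows that neither the description by congested minors nor the growth of weak coloring numbers survives interpretations in general.

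\paragraph*{Our results.} Call a class \emph{leaf-closed} if it is closed under adding a new vertex of degree $1$. Examples are the graphs of treewidth at most $t\geq 1$, the graphs on a surface, and all classes defined by excluding minors or topological minors of minimum degree at least $2$. Our main theorem says that tuples and quotients are of no help in encoding such a class.

\begin{theorem}\label{thm:collapse}
Let $\Cc$ be any graph class and let $\Dd$ be a leaf-closed graph class. Then $\Dd$ is interpretable in $\Cc$ if and only if $\Dd$ is transducible from $\Cc$.
\end{theorem}

Neither class has to be sparse. The examples above show that the assumption on $\Dd$ cannot be dropped. By \cref{thm:collapse}, the three separations of~\cite{GGJPT} hold for interpretations of every dimension, and so does their description by congested minors whenever the target class is leaf-closed. A collapse in a similar spirit, for set interpretations in trees, is due to Colcombet and L\"oding~\cite{CL}; our proof is an unrelated counting argument.

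Next, we determine which classes closed under topological minors interpret the class $\Tt_t$ of graphs of treewidth at most $t$. Let $F$ be a rooted forest whose nodes have labels in $\{1,\ldots,t\}$. The graph $U(F)$ consists of $F$ and all edges $ab$ such that $a$ is a proper ancestor of $b$ and the label of $a$ exceeds all other labels on the path from $a$ to $b$. Let $\Uu_t$ be the class of all such graphs. They are variants of the graphs of Grohe et al.~\cite{GKRSS}, whose role in minor-closed classes was studied by Hodor, La, Micek, and Rambaud~\cite{HLMR}.

\begin{theorem}\label{thm:top}
Let $t\geq 1$ and let $\Cc$ be a class closed under topological minors. Then $\Tt_t$ is interpretable in $\Cc$ if and only if $\Uu_t\subseteq\Cc$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $s,t\geq 1$.
\begin{enumerate}[label=(\alph*)]
\item $\Tt_t$ is not interpretable in the class of graphs with no topological minor $K_{t+1}$, nor in the class of graphs with no topological minor $K_{t,s}$. In particular, it is not interpretable in $\Tt_{t-1}$.
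\item The class of graphs of Hadwiger number at most $t+1$ is not interpretable in the class of graphs of Hadwiger number at most $t$.
\item $\Tt_3$ is not interpretable in the class of graphs embeddable in any fixed surface.
\end{enumerate}
\end{corollary}

These three items strengthen the three separations of~\cite{GGJPT}. They are best possible, since graphs in $\Tt_{t-1}$ have no minor $K_{t+1}$ or $K_{t,t}$, and graphs in $\Tt_2$ are planar. The proof does not rely on the growth of weak coloring numbers, where the bounds of~\cite{HLMR} leave a gap for planar and for $K_t$-minor-free graphs.

Finally, we ask whether bounded expansion is needed in the description by congested minors. It is, and we find the exact cost of removing it. Here $\Cc^\circ$ consists of the graphs of $\Cc$ with a universal vertex added.

\begin{theorem}\label{thm:cong}
Let $\Cc$ be any graph class and let $\Dd$ be a weakly sparse class transducible from $\Cc$. Then there are $k\in\N$ and a function $f(n)=n^{o(1)}$ such that every $n$-vertex graph in $\Dd$ is a congestion-$f(n)$ depth-$k$ minor of a graph in $\Cc^\circ$.

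Conversely, for every function $f(n)=n^{o(1)}$ there are a nowhere dense class $\Cc$ and a class $\Dd$ of $6$-regular graphs transducible from $\Cc$, for which this conclusion fails for every $k$.
\end{theorem}

By \cref{thm:collapse}, the first part also covers interpretations when $\Dd$ is leaf-closed. Subpolynomial bounds of a related kind, for treelike decompositions of transductions of nowhere dense classes, were obtained by Dreier et al.~\cite{DGKPT}.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$. Graphs are simple, and they are finite except for the limit graphs in \cref{sec:top}. Classes are closed under isomorphism.

\paragraph*{Congested minors and sparsity.} A \emph{model} of $H$ in $G$ assigns to each $v\in V(H)$ a connected \emph{branch set} $\eta(v)\subseteq V(G)$, so that the branch sets of adjacent vertices intersect or are joined by an edge. It has \emph{depth} $k$ if each branch set induces a graph of radius at most $k$, and \emph{congestion} $c$ if each vertex of $G$ lies in at most $c$ branch sets. We then call $H$ a \emph{congestion-$c$ depth-$k$ minor} of $G$. The class of such minors of graphs from $\Cc$ is $\Minors^c_k(\Cc)$. Replacing each bag of a tree decomposition by the vertices whose branch sets meet it gives
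\begin{equation}\label{eq:tw}
\tw(H)+1\leq c\cdot(\tw(G)+1).
\end{equation}

A class $\Cc$ is \emph{weakly sparse} if it excludes some $K_{t,t}$ as a subgraph. It is \emph{nowhere dense} if each $\Minors^1_k(\Cc)$ omits some clique, and it has \emph{bounded expansion} if each $\Minors^1_k(\Cc)$ has bounded average degree. Classes excluding a topological minor have bounded expansion~\cite{NO}.

Given a linear order on $V(G)$, the set $\WReach_r[v]$ consists of the vertices $u$ that are smallest on some path of length at most $r$ from $v$ to $u$. The \emph{weak coloring number} $\wcol_r(G)$ is the minimum, over all orders, of $\max_v|\WReach_r[v]|$. For fixed $r$, graphs $G$ from a nowhere dense class satisfy $\wcol_r(G)\leq|V(G)|^{o(1)}$~\cite{NO}.

\paragraph*{Transductions and interpretations.} A \emph{coloring} $G^+$ of $G$ expands $G$ by unary predicates, called colors. As in~\cite{GGJPT}, a \emph{transduction} $\Tf$ is a finite set of colors together with a symmetric first-order formula $\phi(x,y)$. The set $\Tf(G)$ consists of the induced subgraphs of the graphs that $\phi$ defines on $V(G)$ in colorings of $G$. A class $\Dd$ is \emph{transducible} from $\Cc$ if $\Dd\subseteq\bigcup_{G\in\Cc}\Tf(G)$ for some $\Tf$. This relation is transitive.

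An \emph{interpretation} $\If$ of dimension $d$ is a finite set of colors together with first-order formulas $\nu(\bar x)$, $\varepsilon(\bar x,\bar y)$, and $\phi(\bar x,\bar y)$, where $|\bar x|=|\bar y|=d$. Suppose that in $G^+$ the formula $\varepsilon$ defines an equivalence on the tuples satisfying $\nu$, and $\phi$ induces a well-defined, symmetric, irreflexive relation on its classes. Then $\If(G^+)$ is the resulting graph on the classes, and each tuple \emph{represents} its class. A class $\Dd$ is \emph{interpretable} in $\Cc$ if there is $\If$ such that each graph in $\Dd$ is isomorphic to $\If(G^+)$ for some coloring $G^+$ of some $G\in\Cc$. Transducibility is the case where $d=1$ and $\varepsilon$ is equality, since a color can mark the vertices of an induced subgraph.

We use the following results of~\cite{GGJPT}. The second item combines their Lemma~3.11 with their discussion of copying in Section~2.

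\begin{theorem}[{\cite[Theorem~3.1 and Lemma~3.11]{GGJPT}}]\label{thm:ggjpt}
Let $\Cc$ have bounded expansion.
\begin{enumerate}[label=(\alph*)]
\item Every weakly sparse class transducible from $\Cc$ is contained in $\Minors^k_k(\Cc^\circ)$ for some $k$.
\item If $\Cc$ is leaf-closed, then $\Minors^k_k(\Cc^\circ)$ is transducible from $\Cc$ for every $k$.
\end{enumerate}
\end{theorem}

\section{Interpretations and transductions}\label{sec:collapse}

This section proves \cref{thm:collapse}. It is a consequence of the following lemma.

\begin{lemma}\label{lem:key}
For every interpretation $\If$ there is a transduction $\Tf$ with the following property. Every graph $H$ can be extended, by repeatedly attaching leaves, to a graph $\widehat H$ such that $H\in\Tf(G)$ whenever $\widehat H\cong\If(G^+)$ for a coloring $G^+$ of $G$.
\end{lemma}

\begin{proof}[Proof of \cref{thm:collapse} using \cref{lem:key}]
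Suppose that $\If$ interprets $\Dd$ in $\Cc$, and let $H\in\Dd$. Since $\Dd$ is leaf-closed, $\widehat H\in\Dd$. Hence $H\in\Tf(G)$ for some $G\in\Cc$. The other implication holds for all classes.
\end{proof}

To prove \cref{lem:key}, we must name each vertex of $H$ by a single vertex of $G$. We attach to every vertex of $H$ a tree of depth two. Along an enumeration of $V(H)$, the branching on the first level of these trees decreases rapidly, while the branching on the second level increases rapidly. The second level prevents a name from being confused with earlier vertices, and the first level does the same for later ones.

Both steps use the next observation. For an equivalence $\approx$ and a set $P$, say that $z$ is \emph{$\approx$-isolated in $P$} if $z\in P$ and no other element of $P$ is equivalent to $z$.

\begin{lemma}\label{lem:isolate}
Let $\approx_1,\ldots,\approx_n$ be equivalences on a finite set $V$. For each $j\in[n]$, let $Q_j\subseteq V$ consist of more than $2n^2$ pairwise $\approx_j$-inequivalent elements. Then there is $P\subseteq V$ such that, for each $j$, the set $P\cap Q_j$ has at least two elements, and one of them is $\approx_j$-isolated in $P$.
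\end{lemma}
\begin{proof}
Independently for each $j$, choose a uniformly random ordered pair $(z_j,z_j')$ of distinct elements of $Q_j$. Let $P$ consist of all chosen elements. Always $z_j\not\approx_j z_j'$. For $i\neq j$, each of the events $z_j\approx_j z_i$ and $z_j\approx_j z_i'$ has probability at most $1/|Q_j|$. There are fewer than $2n^2$ such events, so for some choice none of them occurs.
\end{proof}

\begin{proof}[Proof of \cref{lem:key}]
Let $d$ be the dimension of $\If$, and let $V(H)=\{v_1,\ldots,v_n\}$; we may assume $n\geq1$. Choose integers $m_n,m_{n-1},\ldots,m_1$, in this order, so that
\begin{equation}\label{eq:m}
m_i>2n^2\cdot 2^{m_{i+1}+\cdots+m_n}.
\end{equation}
Put $N=m_1+\cdots+m_n$. Then choose $\ell_1,\ell_2,\ldots,\ell_N$, in this order, so that
\begin{equation}\label{eq:l}
\ell_j>N^{d-1}\cdot\bigl(2N^2\cdot2^{d(\ell_1+\cdots+\ell_{j-1})}\bigr)^d.
\end{equation}
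Attach to each $v_i$ a set of $m_i$ new neighbors, called its \emph{hubs}. Enumerate all hubs as $h_1,\ldots,h_N$, beginning with those of $v_1$, continuing with those of $v_2$, and so on. Attach $\ell_j$ leaves to each $h_j$. The result is $\widehat H$. Its three kinds of vertices are first-order definable: the leaves are the vertices of degree~$1$, the hubs are their neighbors, and the remaining vertices are $v_1,\ldots,v_n$.

Suppose that $\widehat H=\If(G^+)$. We will add $d+1$ colors to $G^+$. Call a relation between vertices of $G$ and vertices of $\widehat H$ \emph{uniformly definable} if it is expressed in this expansion by a formula that depends only on $\If$, with vertices of $\widehat H$ given by representing tuples. Such formulas can quantify over vertices of $\widehat H$ and test their equality and adjacency.

We first turn the leaves of each hub into an equivalence on single vertices of $G$.

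\begin{claim}\label{cl:slices}
After adding $d-1$ colors, there are equivalences $\approx_1,\ldots,\approx_N$ on $V(G)$ such that $z\approx_jz'$ is a uniformly definable relation of $(z,z',h_j)$, and the number $q_j$ of classes of $\approx_j$ satisfies
\[q_j\leq 2^{d\ell_j}\qquad\text{and}\qquad \ell_j\leq N^{d-1}q_j^d.\]
\end{claim}
\begin{claimproof}
We define colors $A_1,\ldots,A_{d-1}$, each containing at most $N$ vertices. Suppose that $p\in[d]$ and that $A_1,\ldots,A_{p-1}$ are defined. For $z\in V(G)$, let $L_j^p(z)$ be the set of leaves of $h_j$ represented by some tuple $(a_1,\ldots,a_d)$ with
\[a_1\in A_1,\quad\ldots,\quad a_{p-1}\in A_{p-1},\quad a_p=z.\]
Let $s_j^p=\max_z|L_j^p(z)|$. If $p<d$, form $A_p$ by choosing, for each $j$, one vertex attaining this maximum.

Put $z\approx_jz'$ if $L^p_j(z)=L^p_j(z')$ for all $p\in[d]$. This is uniformly definable, and $q_j\leq2^{d\ell_j}$. For each $p$, at most $q_j$ distinct sets occur as $L_j^p(z)$. The sets $L_j^1(z)$ cover all leaves of $h_j$, so $\ell_j\leq q_js_j^1$. For $p<d$, the sets $L_j^{p+1}(z)$ cover $L_j^p(a)$ for every $a\in A_p$, so $s_j^p\leq q_js_j^{p+1}$. Finally, $s_j^d\leq N^{d-1}$, as at most that many tuples enter the definition of $L_j^d(z)$. Combining these inequalities proves the claim.
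\end{claimproof}

\begin{claim}\label{cl:triangular}
After adding one more color, there are sets $Z_1,\ldots,Z_N\subseteq V(G)$ and vertices $z_1,\ldots,z_N$ such that $z\in Z_j$ is a uniformly definable relation of $(z,h_j)$, and
\[z_j\in Z_j\qquad\text{and}\qquad z_j\notin Z_{j'}\quad\text{for all }j'<j.\]
\end{claim}
\begin{claimproof}
By \eqref{eq:l} and \cref{cl:slices}, we have $q_j>2N^2q_1\cdots q_{j-1}$. Take one vertex from each class of $\approx_j$. By the pigeonhole principle, some set $Q_j$ of more than $2N^2$ of these vertices lies in a single class of $\approx_{j'}$ for every $j'<j$.

Apply \cref{lem:isolate} to $Q_1,\ldots,Q_N$ and add the resulting set $P$ as a color. Let $Z_j$ be the set of vertices that are $\approx_j$-isolated in $P$, and pick $z_j\in Z_j\cap Q_j$. The set $P\cap Q_j$ has a second element, which shows that $z_j\notin Z_{j'}$ for $j'<j$.
\end{claimproof}

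\begin{claim}\label{cl:names}
After adding one more color, there are vertices $y_1,\ldots,y_n\in V(G)$ and a uniformly definable relation $\theta$ such that $\theta(y_i,v_{i'})$ holds if and only if $i=i'$.
\end{claim}
\begin{claimproof}
Put $z\sim_iz'$ if, for every hub $h_j$ of $v_i$, the set $Z_j$ contains both or neither of $z,z'$. This is a uniformly definable relation of $(z,z',v_i)$. The equivalence $\sim_i$ has at most $2^{m_i}$ classes.

Consider the vertices $z_j$ for which $h_j$ is a hub of $v_i$. By \cref{cl:triangular}, these are $m_i$ pairwise $\sim_i$-inequivalent vertices. For $i'<i$ they are all $\sim_{i'}$-equivalent, since they avoid $Z_{j'}$ for every hub $h_{j'}$ of $v_{i'}$. By \eqref{eq:m}, some set $Q_i'$ of more than $2n^2$ of them also lies in a single class of $\sim_{i'}$ for every $i'>i$.

Apply \cref{lem:isolate} to $Q_1',\ldots,Q_n'$ and add the resulting set $P'$ as a color. Let $\theta(z,v_i)$ say that $z$ is $\sim_i$-isolated in $P'$, and pick $y_i\in Q_i'$ with $\theta(y_i,v_i)$. The set $P'\cap Q_i'$ has a second element, which shows that $\theta(y_i,v_{i'})$ fails for $i'\neq i$.
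\end{claimproof}

In particular, $y_1,\ldots,y_n$ are distinct. Let $\psi(x,y)$ say that $\theta(x,v)$ and $\theta(y,v')$ hold for some adjacent vertices $v,v'$ of $\widehat H$ that are neither hubs nor leaves. On $\{y_1,\ldots,y_n\}$, the symmetric formula $\psi(x,y)\vee\psi(y,x)$ defines a copy of $H$. This formula depends only on $\If$, so it gives the required transduction.
\end{proof}

\section{Treewidth and topological minors}\label{sec:top}

We now prove \cref{thm:top}. Note first that $\Uu_t\subseteq\Tt_t$. Indeed, the ancestors adjacent to a node $b$ in $U(F)$ form a clique. Apart from the parent of $b$, they have distinct labels in $\{2,\ldots,t\}$, so there are at most $t$ of them in total. Also, $\Uu_t$ is leaf-closed, as a new child with label $t$ is adjacent only to its parent. The two directions of the theorem rest on the following lemmas.

\begin{lemma}\label{lem:universal}
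For every $t\geq1$ there is $k$ such that $\Tt_t\subseteq\Minors^k_k(\Uu_t)$.
\end{lemma}

\begin{lemma}\label{lem:extract}
Let $\Cc$ be closed under topological minors and omit some clique. If $\Tt_t\subseteq\Minors_k^k(\Cc^\circ)$ for some $k$, where $t\geq1$, then $\Uu_t\subseteq\Cc$.
\end{lemma}

\begin{proof}[Proof of \cref{thm:top} using the lemmas]
By \cref{lem:universal} and \cref{thm:ggjpt}(b), $\Tt_t$ is transducible from $\Uu_t$. This gives one direction. Conversely, suppose that $\Tt_t$ is interpretable in $\Cc$. By \cref{thm:collapse}, it is transducible from $\Cc$. If $\Cc$ contains all cliques, then it contains all graphs. Otherwise $\Cc$ has bounded expansion, and we apply \cref{thm:ggjpt}(a) and \cref{lem:extract}.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
Let $F$ be a path with labels $t,t-1,\ldots,1$, starting at the root, whose last node has $s$ children with label $1$. Then $U(F)$ contains both $K_{t+1}$ and $K_{t,s}$, so (a) follows from \cref{thm:top}. For (b), graphs in $\Tt_t$ have Hadwiger number at most $t+1$, while graphs of Hadwiger number at most $t$ have no topological minor $K_{t+1}$. For (c), graphs of Euler genus at most $g$ have no topological minor $K_{3,2g+3}$.
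\end{proof}

The first lemma follows from the standard layering of chordal graphs, as in~\cite{DMW}.

\begin{proof}[Proof of \cref{lem:universal}]
It suffices to treat chordal graphs $H$ with clique number at most $t+1$. By induction on $t$, we construct a model of $H$ in a graph $U(F)\in\Uu_t$, with depth and congestion bounded in terms of $t$, in which the branch sets of every clique have a common node. For $t=1$, root the forest $H$, take $F=H$, and let $\eta(v)$ consist of $v$ and its children.

Let $t\geq2$. We may assume that $H$ is connected. Let $L_0,L_1,\ldots$ be the distance layers from some vertex, and call the components of the graphs $H[L_i]$ \emph{pieces}. Every piece has clique number at most $t$: for $i\geq1$, contracting the layers before $L_i$ gives a vertex adjacent to all of $L_i$. For a piece $A$ in $L_i$ with $i\geq1$, let $K_A$ be its neighborhood in $L_{i-1}$. This set is a clique. Otherwise, two of its vertices would be nonadjacent, and shortest paths between them through $A$ and through $L_0\cup\cdots\cup L_{i-2}$ would form an induced cycle of length at least $4$. Hence $K_A$ lies in one piece $A'$, and $|K_A|\leq t$.

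For each piece $A$, induction gives a forest $F_A$ with labels in $[t-1]$ and a model $\eta_A$. Add a node $h_A$ with label $t$ as the parent of all roots of $F_A$. If $A\neq L_0$, make $h_A$ a child of a node of $F_{A'}$ common to the sets $\eta_{A'}(v)$ for $v\in K_A$. This defines $F$. In $U(F)$, the node $h_A$ is adjacent to every node of $F_A$. For $v$ in a piece $B$, put
\[\eta(v)=\eta_B(v)\cup\bigcup_{A\colon v\in K_A}\bigl(\{h_A\}\cup V(F_A)\bigr).\]
The depth grows by at most $2$ and the congestion by at most $t$. A clique of $H$ either lies in a piece, or lies in $A\cup K_A$ and meets $A$ for some piece $A$. In both cases its branch sets have a common node.
\end{proof}

For the second lemma we pass to an infinite limit graph, where automorphisms let us copy finite configurations freely. The use of algebraically closed sets as separators comes from the model theory of sparse graphs; see Herre, Mekler, and Smith~\cite{HMS} and Ivanov~\cite{Ivanov}.

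For a set $B$ of vertices of an infinite graph $\M$, the set $\acl(B)$ is the union of all finite sets definable with parameters from $B$. We call $B$ \emph{closed} if it is countable and $\acl(B)=B$. The closure of a finite set is closed. Every graph has an elementary extension $\M$ that is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. In such a graph, the vertices outside a closed set $B$ have infinite orbits under the pointwise stabilizer of $B$. Neumann's separation lemma (see~\cite[Section~4.2]{Hodges}) then gives the following.

\begin{lemma}\label{lem:neumann}
Let $\M$ be as above, let $B$ be closed, and let $X,Y$ be finite sets with $X\cap B=\emptyset$. Then some automorphism $g$ of $\M$ fixes $B$ pointwise and satisfies $g(X)\cap Y=\emptyset$.
\end{lemma}

\begin{proof}[Proof of \cref{lem:extract}]
Let $W_i$ be the set of finite words over $[i]$, so that $W_0$ contains only the empty word $\epsilon$. For $u,v\in W_t$, write $u\to v$ if $v\in u\,i\,W_{i-1}$ for some letter $i\in[t]$. Let $R_n$ be the graph on the words of length at most $n$ over $[t]\times[n]$ in which $a$ is adjacent to $b$ when $a$ is a prefix of $b$ and their projections to $W_t$ satisfy $\to$. A word has at most one such prefix for each $i$, and these prefixes form a clique. Hence $R_n\in\Tt_t$. Fix $G_n\in\Cc$ and a congestion-$k$ depth-$k$ model of $R_n$ in $G_n^\circ$.

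Let $\M_0$ be a nonprincipal ultraproduct of the graphs $G_n$, and let $\M$ be an elementary extension of $\M_0$ as above. Every finite subgraph of $\M$ is a subgraph of some $G_n$, and so belongs to $\Cc$.

\begin{claim}\label{cl:system}
There are vertices $x_w$ of $\M$, for $w\in W_t$, such that the closed sets
\[B_w=\acl\{x_u\colon u\text{ is a proper prefix of }w\}\]
satisfy $x_w\notin B_w$, and whenever $u\to v$, the graph $\M-B_u$ has a path of length at most $4k+1$ between $x_u$ and $x_v$.
\end{claim}
\begin{claimproof}
Take the ultraproduct also of the graphs $R_n$, their child relations, and their models. By \L{}o\'s's theorem, we obtain a congestion-$k$ depth-$k$ model $\eta$ in $\M_0^\circ$. For each $i\in[t]$, every node of finite depth has uncountably many children whose last letter projects to $i$. Only countably many of their branch sets meet a given countable set.

We can therefore choose recursively nodes $a_w$ and vertices $x_w\in\eta(a_w)$ so that $\eta(a_w)$ avoids both $B_w$ and the universal vertex. Here $a_\epsilon$ is a child of the root, and $a_{wi}$ is a child of $a_w$ whose last letter projects to $i$. If $u\to v$, then $a_u$ and $a_v$ are adjacent. As $B_u\subseteq B_v$, the required path exists in $\eta(a_u)\cup\eta(a_v)$.
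\end{claimproof}

Let $\M^*$ be the graph on $V(\M)$ in which distinct vertices $x,y$ are adjacent if $\M$ has a path between them whose interior avoids $\acl\{x,y\}$. Automorphisms of $\M$ preserve $\M^*$. Every finite subgraph of $\M^*$ belongs to $\Cc$. Indeed, we can route its edges in $\M$ one at a time, using \cref{lem:neumann} to move the interior of each path away from all branch vertices and all earlier paths.

Let $Q_w$ be the component of $\M-B_w$ containing $x_w$, and let $S_w\subseteq B_w$ be its neighborhood in $\M$. The set $S_w$ is a clique of $\M^*$, so it is finite. Since $w\to wi$ for every letter $i$, \cref{cl:system} gives $Q_v\subseteq Q_u$ whenever $u$ is a prefix of $v$.

\begin{claim}\label{cl:apex}
For all $u\in W_t$ and $i\in[t]$, there are a word $w\in u\,i\,W_{i-1}$ and a vertex $z\notin B_u$ such that $z\in S_v$ for every $v\in wW_{i-1}$.
\end{claim}
\begin{claimproof}
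Measure all distances in $\M-B_u$. For $v\in u\,i\,W_{i-1}$, let $\rho(v)$ be the distance from $x_u$ to $Q_v$. Then $1\leq\rho(v)\leq4k+1$, and $\rho(v)$ cannot decrease when $v$ is extended. Choose $v_0$ maximizing it. Then $\rho$ has a constant value $\rho_0$ on $v_0W_{i-1}$.

For $v\in v_0W_{i-1}$, let $X_v$ be the set of vertices of $S_v-B_u$ at distance $\rho_0-1$ from $x_u$. This set is finite and nonempty. If $v'\in vW_{i-1}$, then a vertex of $X_{v'}$ has a neighbor in $Q_{v'}\subseteq Q_v$, but is too close to $x_u$ to lie in $Q_v$. Thus $X_{v'}\subseteq X_v$. Choose $w\in v_0W_{i-1}$ minimizing $|X_w|$, and take any $z\in X_w$.
\end{claimproof}

Fix a rooted forest $F$ with labels in $[t]$. We assign a word $w_b$ and a vertex $z_b$ to each node $b$, treating parents before children. If $b$ has label $i$ and parent $a$, apply \cref{cl:apex} to $w_a$ and $i$. For a root, use $\epsilon$ in place of $w_a$. In particular, $z_b\in S_{w_b}\subseteq B_{w_b}$. We now realize each edge of $U(F)$ separately.

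First, suppose that $a$ is a proper ancestor of $b$ whose label $i$ exceeds all other labels on the path from $a$ to $b$. Then $w_b\in w_aW_{i-1}$, so $z_a$ and $z_b$ both lie in $S_{w_b}$. They are distinct, as $z_b\notin B_{w_a}$. Hence they are adjacent in $\M^*$.

Second, suppose that $a$ is the parent of $b$. The vertex $z_b$ lies outside $B_{w_a}$ and has a neighbor in $Q_{w_b}\subseteq Q_{w_a}$, so it lies in $Q_{w_a}$. As $z_a\in S_{w_a}$, there is a path from $z_b$ to $z_a$ in $\M$ with all vertices except $z_a$ in $Q_{w_a}$. The vertices of this path that lie in $B_{w_b}$ form a path $P_b$ from $z_b$ to $z_a$ in $\M^*$. Put
\[Y_b=V(P_b)-\{z_a\}\subseteq B_{w_b}-B_{w_a}.\]
For a root $b$, put $Y_b=\{z_b\}$.

It remains to make these sets disjoint. We choose automorphisms $g_b$ of $\M$, again treating parents first. If $a$ is the parent of $b$, put $g_b=g_a\circ g$, where $g$ fixes $B_{w_a}$ pointwise. By \cref{lem:neumann}, we can choose $g$ so that $g_b(Y_b)$ avoids all sets $g_c(Y_c)$ chosen earlier. For a root, use the identity in place of $g_a$ and $B_\epsilon$ in place of $B_{w_a}$.

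For every ancestor $a$ of $b$, the maps $g_a$ and $g_b$ agree on $B_{w_a}$, and hence on $z_a$. Use the paths $g_b(P_b)$ for the edges of $F$, and the edges $g_b(z_a)g_b(z_b)$ for the other edges of $U(F)$. Together they form a subdivision of $U(F)$ in $\M^*$, with branch vertices $g_b(z_b)$. Therefore $U(F)\in\Cc$.
\end{proof}

\section{Congestion beyond bounded expansion}\label{sec:cong}

We finish with \cref{thm:cong}. The upper bound uses the model constructed in~\cite{GGJPT}. We replace their Ramsey argument by one with polynomial bounds, based on the next two results. Two vertices are \emph{$r$-separated} by $S$ if every path of length at most $r$ between them meets $S$.

\begin{theorem}[\cite{Dreier,PST}; see {\cite[Theorem~3.2]{GGJPT}}]\label{thm:fv}
For every symmetric formula $\phi(x,y)$ there is $r\geq1$ such that for every $p$ there is a finite set $\Lambda$ with the following property. For every colored graph $G$ and set $S$ of at most $p$ vertices, there is a map $\lambda\colon V(G)\to\Lambda$ such that, for $u,v$ that are $r$-separated by $S$, the pair $(\lambda(u),\lambda(v))$ determines the truth of $\phi(u,v)$.
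\end{theorem}

\begin{theorem}[\cite{KRS,PST}]\label{thm:uqw}
For every nowhere dense class and every $r$, there are $p\in\N$ and a polynomial $\pi$ with the following property. For every graph $G$ in the class and every set $A$ of at least $\pi(m)$ vertices, there is a set $S$ of at most $p$ vertices such that $A-S$ contains $m$ vertices at pairwise distance more than $2r$ in $G-S$.
\end{theorem}

\begin{proof}[Proof of the upper bound in \cref{thm:cong}]
If $\Cc$ is not nowhere dense, then some $\Minors_k^1(\Cc)$ contains all graphs. So assume that $\Cc$ is nowhere dense. Let $\phi$ be the formula of the transduction, and let $\Dd$ exclude $K_{t,t}$ as a subgraph. Consider $H\in\Dd$ with $n\geq2$ vertices, obtained from a coloring of $G\in\Cc$. All implicit constants below are independent of $H$ and $G$.

We first make $G$ small. Write $\phi$ in prenex form with $q$ quantifiers, and let $V_0=V(H)$. For $i\in[q]$, form $V_i$ from $V_{i-1}$ as follows. For each assignment in $V_{i-1}$ of the two free variables and the first $i-1$ quantified variables, add a witness for the $i$th quantifier if it is existential, or a counterexample if it is universal, provided one exists. Then $|V_q|\leq n^{O(1)}$. Restricting the $i$th quantifier to $V_i$, for all $i$, preserves the truth of $\phi$ on $V_0$. After adding the $V_i$ as colors, a fixed symmetric formula $\phi'$ thus defines $H$ on $V_0$ in $G'=G[V_q]^\circ$. The graphs $G'$ form a nowhere dense class, and $G'$ is a subgraph of $G^\circ$.

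Take $r$ from \cref{thm:fv} for $\phi'$. Order $G'$ with the universal vertex first, so that all sets $\WReach_{2r}[v]$ have size at most $s=n^{o(1)}$. For $w\in V(G')$, let $E_w$ consist of the edges $uv$ of $H$ for which $w$ is the largest vertex of $\WReach_r[u]\cap\WReach_r[v]$. These sets partition $E(H)$. For $uv\in E_w$, this intersection $r$-separates $u$ from $v$ and is contained in $\WReach_{2r}[w]$, by~\cite[Claims~3.5 and~3.6]{GGJPT}.

\begin{claim}
Every matching in $E_w$ has size $s^{O(1)}$.
\end{claim}
\begin{claimproof}
Take $p$ and $\pi$ from \cref{thm:uqw}, and take $\Lambda$ from \cref{thm:fv} for sets of size at most $2p$. Put $m=s+3t|\Lambda|^2$. Suppose that $E_w$ contains a matching of $\pi(\pi(m+2p))$ edges $u_iv_i$. Apply \cref{thm:uqw} to the vertices $u_i$, and then to the partners of the selected vertices. Let $S$ be the union of the two deleted sets, and discard the edges meeting $S$. At least $m$ edges remain. In $G'-S$, the radius-$r$ balls around their ends $u_i$ are pairwise disjoint.

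Discard the at most $s$ edges for which this ball meets $\WReach_{2r}[w]$. For each remaining edge, $u_i$ and $v_i$ are $r$-separated by $S$ alone. Each $v_j$ lies in the ball of at most one $u_i$. These conflicts form a digraph of out-degree at most $1$, which is $3$-colorable. So we can keep $t|\Lambda|^2$ edges such that $u_i$ and $v_j$ are $r$-separated by $S$ for all $i,j$, including $i=j$. Some $t$ of them have the same pair $(\lambda(u_i),\lambda(v_i))$. By \cref{thm:fv}, their ends span a $K_{t,t}$ in $H$, a contradiction.
\end{claimproof}

Let $X_w$ be the set of ends of a maximal matching in $E_w$. As in~\cite{GGJPT}, for $u\in V(H)$ put
\[\eta(u)=\{u\}\cup\bigcup_{w\colon u\in X_w}\{x\colon w\in\WReach_r[x]\}.\]
Each set in the large union contains $u$ and induces a graph of radius at most $r$, so $\eta$ has depth $2r$. Every edge of $E_w$ has an end in $X_w$, whose branch set contains the other end. Finally, each vertex lies in at most $1+s\cdot\max_w|X_w|=n^{o(1)}$ branch sets.
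\end{proof}

For the lower bound, we identify each edge of an expander by a pair of shared auxiliary vertices.

\begin{proof}[Proof of the lower bound in \cref{thm:cong}]
We may assume that $f\geq1$. There is $\gamma>0$ such that $6$-regular graphs $H$ with $\tw(H)\geq\gamma|V(H)|$ exist with arbitrarily large girth. Indeed, the Ramanujan graphs of~\cite{LPS} are expanders of growing girth, and expanders have linear treewidth~\cite{GM}.

We choose such graphs $H_1,H_2,\ldots$ with $n_1<n_2<\cdots$ vertices. Starting from $n_0=N_0=1$, put
\[\rho_i=3n_{i-1}^2,\qquad g_i=4\rho_i+8,\qquad m_i=i\lceil f(n_i)\rceil,\qquad N_i=\lceil n_i/m_i\rceil.\]
As $f(n)=n^{o(1)}$, we can choose $H_i$ of girth more than $g_i$ and so large that
\[N_i\geq N_{i-1}\qquad\text{and}\qquad(6m_i)^{g_i+1}<\frac{n_i}{2m_i}.\]

Take the $1$-subdivision of $H_i$, and add $N_i$ red and $N_i$ blue vertices. Join each of the $3n_i$ subdivision vertices to one red and one blue vertex. We add these edges one at a time, keeping all degrees at most $6m_i$ and the girth above $g_i$. This is always possible: at most $n_i/(2m_i)$ vertices of the required color already have degree $6m_i$, and fewer than $n_i/(2m_i)$ vertices lie within distance $g_i$ of the current subdivision vertex. Call the resulting graph $J_i$.

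Let $G_i$ be the bipartite graph between $V(H_i)$ and the red and blue vertices, in which two vertices are adjacent when they have a common neighbor in $J_i$. Two distinct vertices of $H_i$ are adjacent in $H_i$ exactly when they have both a red and a blue common neighbor in $G_i$. Indeed, for nonadjacent vertices these neighbors would give two distinct paths of length $4$ between them in $J_i$. Hence $\Dd=\{H_i\colon i\geq1\}$ is transducible from $\Cc=\{G_i\colon i\geq1\}$.

The graph $G_i$ has a congestion-$2$ model in $J_i$: use closed neighborhoods for the vertices of $H_i$ and singletons for the others. A ball of radius $\rho_i$ in $G_i$ is thereby modeled in a ball of radius $2\rho_i+1$ in $J_i$, which induces a tree. By \eqref{eq:tw}, balls of radius $\rho_i$ in $G_i$ have treewidth at most $3$. A depth-$r$ model of a clique lies in a ball of radius $3r+1$, and $\rho_i\to\infty$. Thus $\Cc$ is nowhere dense.

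Suppose now that $H_i$ is a congestion-$c$ depth-$k$ minor of $G_j^\circ$, where $n_i\geq k$. If $j\leq i$, then $G_j^\circ$ has a vertex cover of size at most $2N_i+1$, and \eqref{eq:tw} gives $\gamma n_i\leq c(2N_i+2)$. If $j>i$, delete the at most $c$ vertices of $H_i$ whose branch sets contain the universal vertex. Each remaining component is modeled in a ball of $G_j$ of radius $(2k+1)n_i\leq\rho_j$. By \eqref{eq:tw}, we get $\gamma n_i\leq c+4c$. In both cases $\gamma n_i\leq5cN_i\leq10cn_i/m_i$, and so
\[c\geq\frac{\gamma i}{10}\cdot f(n_i).\]
For every fixed $k$, this shows that $c>f(n_i)$ once $i$ is large enough.
\end{proof}

\end{document}
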